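\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[$\Sigma$-pure-injective complexes over gentle algebras.]{A short proof of the decomposition of $\Sigma$-pure-injective complexes over gentle algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
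\subjclass[2020]{16G20 (primary)}

\begin{abstract}
Bennett-Tennenhaus showed that, over a gentle algebra, each $\Sigma$-pure-injective object in the homotopy category of projective modules is a coproduct of shifted string and band complexes. We give a short and self-contained proof. The key step concerns sequences of vectors which follow a periodic word. Those vanishing towards a given end form a vector space over a field of Laurent series. This makes the splitting needed for bands automatic, with no finiteness or purity hypothesis. We use no description of the compact objects and no earlier classification of modules or complexes.
\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Strings and bands go back to Gelfand and Ponomarev \cite{GP}. Their technique of functorial filtrations was developed by Ringel \cite{Rin}, and applied to string algebras by Butler and Ringel \cite{BR}. To produce bands it requires certain linear relations to split. Crawley-Boevey \cite[Lemma 4.6]{CB} proved that a relation $R$ splits when a subquotient $R^{\sharp}/R^{\flat}$ attached to it is finite-dimensional. Building on this and on the classification of Kronecker modules, Bennett-Tennenhaus and Crawley-Boevey \cite{BC} proved that $\Sigma$-pure-injective relations split, and so decomposed the $\Sigma$-pure-injective modules over string algebras.

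For the gentle algebras of Assem and Skowro\'nski \cite{AS} there is a parallel theory of string and band complexes, due to Bekkert and Merklen \cite{BM}. Unbounded complexes of finitely generated projectives were treated in \cite{Ben16} and \cite{BD}, and pure-injective complexes over derived-discrete algebras in \cite{ALPP}. Our subject is the following result of Bennett-Tennenhaus.

\begin{theorem}\label{main}\emph{\cite[Theorem 1.1]{Ben19}} Let $\Lambda$ be a gentle algebra over a field $k$, and let $M$ be a $\Sigma$-pure-injective object of $\K(\Lambda\text{-}\mathbf{Proj})$. Then $M$ is isomorphic to a coproduct of shifts of string complexes $P(C)$ and of band complexes $P(C,W)$, where each $W$ is an indecomposable $\Sigma$-pure-injective $k[T,T^{-1}]$-module.
\end{theorem}

The proof in \cite{Ben19}, the only one we know of, first describes the compact objects and constructs morphisms between them which encode words. It then combines the characterisations in \cite{Ben20} with a cardinality argument in order to apply the splitting theorem of \cite{BC}. Finally it imports the functorial filtrations method for complexes (see \cite{Ben16}), including the evaluation of the functors on strings and bands and the tests for a chain map to be injective or surjective. We replace these steps by three observations.

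\begin{enumerate}
\item Splitting needs no hypothesis. The submodule to be split off is a divisible $k[T,T^{-1}]$-module, provided one works with whole sequences of vectors instead of their initial terms (Lemma \ref{split}).
\item Purity is needed only to obtain one retraction $M^{\N}\to M^{(\N)}$. This gives both a chain condition and the $\Sigma$-pure-injectivity of the band parameters (Lemmas \ref{retraction} and \ref{parameter}).
\item It is enough to decompose the vector space $M/\rad(M)$. One triangular change of basis then decomposes the complex (Lemma \ref{recognise}).
\end{enumerate}

Several ingredients are borrowed, although we prove them here. The description of $\Lambda$ by threads is that of Burban and Drozd \cite[\S2]{BD}. The passage from a minimal complex to vector spaces with two filtrations is close to the use of nets by Haiden, Katzarkov and Kontsevich \cite[\S4]{HKK} in the finite-dimensional case. The subspaces $w^{\pm}$ in \S\ref{rays} are those of the classical method \cite{GP,Rin,CB}. We know no reference for (1). Its closest precedent is the proof of \cite[Lemma 4.6]{CB}, whose explicit sums are geometric series. It is also analogous to splitting off the controllable part of a linear system in the theory of Willems \cite{Wil}.

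Apart from textbook algebra, the one result we quote is Theorem \ref{classical}, and we apply it only to modules over $k[T,T^{-1}]$. Purity is recalled in \S\ref{purity}, and string and band complexes in \S\ref{gentle}. In \S\ref{relations} we attach linear relations to a minimal complex, and in \S\ref{rays} we use them to decompose its top. The splitting lemma is in \S\ref{trajectories}, and the pieces are assembled in \S\ref{end}.

\section{Purity and minimal complexes.}\label{purity}

Throughout, $\Lambda$ is a finite-dimensional $k$-algebra and $\K=\K(\Lambda\text{-}\mathbf{Proj})$ is the homotopy category of all complexes of projective left $\Lambda$-modules.

\begin{definition}\cite[Definition 1.1]{Kra} An object $X$ of $\K$ is \emph{compact} if $\K(X,-)$ preserves coproducts. A morphism $f$ is a \emph{pure monomorphism} if $\K(X,f)$ is injective for all compact $X$. An object $M$ is \emph{pure-injective} if all pure monomorphisms starting at $M$ split, and \emph{$\Sigma$-pure-injective} if all coproducts of copies of $M$ are pure-injective.
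\end{definition}

A \emph{pp-definable subgroup} of a module is the set of first coordinates of the solutions to a finite homogeneous system of linear equations. The next result is classical.

\begin{theorem}\label{classical}\emph{(See \cite[Theorem 8.1]{JL} and \cite[\S4.4]{Pre}.)} A module over a ring is $\Sigma$-pure-injective if and only if its pp-definable subgroups satisfy the descending chain condition. Such a module is a direct sum of indecomposable $\Sigma$-pure-injective modules.
\end{theorem}

For an abelian group $X$, a \emph{retraction} $X^{\N}\to X^{(\N)}$ is an additive map from the product to the direct sum which fixes the direct sum pointwise. The following argument is standard; compare \cite{Zim}.

\begin{lemma}\label{diagonal} Let $r\colon X^{\N}\to X^{(\N)}$ be a retraction. The subgroups $G\subseteq X$ with $r(G^{\N})\subseteq G^{\N}$ satisfy the descending chain condition. In particular, if $X$ is a module and $r$ is a module homomorphism, then $X$ is $\Sigma$-pure-injective.
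\end{lemma}

\begin{proof} Given such subgroups $G_0\supsetneq G_1\supsetneq\cdots$, choose $x_j\in G_j\setminus G_{j+1}$ and let $x=(x_j)$. For each $j$, the element $x$ is the sum of $(x_0,\dots,x_j,0,\dots)$ and an element of $G_{j+1}^{\N}$. So $r(x)_j\in x_j+G_{j+1}$ is non-zero for every $j$, a contradiction. If $G$ is pp-definable in a module $X$, then the same equations define $G^{\N}$ in $X^{\N}$, so $G^{\N}$ is preserved by all endomorphisms. The last claim now follows from Theorem \ref{classical}.
\end{proof}

A complex $(M,d)$ of projective modules is \emph{minimal} if $\im(d)\subseteq\rad(M)$. We recall a well-known fact.

\begin{lemma}\label{minimal} Every object $X$ of $\K$ is isomorphic to a minimal complex.
\end{lemma}

\begin{proof} Let bars denote reduction modulo the radical. For each $n$ choose a projective module $L^n$ and a map $L^n\to X^n$ which identifies $\bar L^n$ with a complement of $\ker(\bar d^{\,n})$. These maps extend to a chain map $j\colon L\to X$, where $L$ is the sum of the contractible complexes $L^n\xrightarrow{1}L^n$ in degrees $n,n+1$. The map $\bar j$ is injective and $\rad(\Lambda)$ is nilpotent, so $j$ is split injective in each degree. Thus $X\simeq X/j(L)$ in $\K$. This quotient is minimal because $\im(\bar d)\subseteq\im(\bar j)$.
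\end{proof}

\section{Gentle algebras, threads and words.}\label{gentle}

\begin{assumption} From now on $\Lambda=kQ/\mathcal J$ is \emph{gentle} \cite{AS}. We write $\beta\alpha$ for the path $\alpha$ followed by $\beta$. Thus $Q$ is a finite quiver, $\mathcal J$ is an admissible ideal generated by paths of length $2$, and the following hold.
\begin{enumerate}
\item Each vertex is the head of at most two arrows and the tail of at most two arrows.
\item Of the paths of length $2$ with a given first arrow, at most one is in $\mathcal J$ and at most one is not. The same holds for those with a given last arrow.
\end{enumerate}
\end{assumption}

\begin{construction}(Compare \cite[\S2]{BD}.) Fix a vertex $v$. Form a matrix with rows indexed by the arrows $\beta$ with tail $v$, and columns by the arrows $\alpha$ with head $v$, whose entry is $0$ if $\beta\alpha\in\mathcal J$ and $1$ otherwise. No row or column repeats an entry, so up to reordering this is a submatrix of the $2\times2$ identity matrix. Hence we can separate $v$ into two \emph{sides} $s$ and $s^*$, each the head of at most one arrow and the tail of at most one arrow, so that $\beta\alpha\notin\mathcal J$ exactly when $\alpha$ and $\beta$ meet at the same side. Put $s^{**}=s$ and $v(s)=v(s^*)=v$.

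Doing this at every vertex gives a quiver whose non-trivial paths are the non-trivial paths of $Q$ outside $\mathcal J$. There are finitely many of these, so the components of the new quiver are linearly oriented of type $\mathbb A$. We call the components \emph{threads}; a thread may consist of one side. Write $s<t$ if the new quiver has a non-trivial path with head $s$ and tail $t$, and denote this path by $\gamma_{st}$. The $\gamma_{st}$ and the trivial paths $e_v$ form a basis of $\Lambda$, and
\begin{equation}\label{mult}
\gamma_{st}\gamma_{tu}=\gamma_{su},\qquad \gamma_{st}\gamma_{t'u}=0\quad\text{if }t\neq t'.
\end{equation}
\end{construction}

It is convenient to build the cohomological degree into the definition of a word.

\begin{definition} A \emph{node} is a pair $\sigma=(s,n)$ with $s$ a side and $n\in\Z$. Put $\sigma^*=(s^*,n)$. For each side $t$ on the thread of $s$ there is one \emph{letter} $a=(\sigma,\tau)$ \emph{starting at} $\sigma$, where
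\[
\tau=\begin{cases}(t,n+1)&\text{if $t>s$ (a \emph{rising} letter)},\\ (t,n-1)&\text{if $t<s$ (a \emph{falling} letter)},\\ \sigma&\text{if $t=s$ (a \emph{stop})}.\end{cases}
\]
Its \emph{inverse} is the letter $a^{-1}=(\tau,\sigma)$.

A \emph{word} is a sequence of nodes $C=(\sigma_i)_{i\in I}$, indexed by a non-empty interval $I\subseteq\Z$, such that $a_i=(\sigma_{i-1},\sigma_i^*)$ is a rising or falling letter whenever $i-1,i\in I$. It is \emph{periodic} if $I=\Z$ and there is $p>0$ with $\sigma_{i+p}=\sigma_i$ for all $i$. The least such $p$ is its \emph{period}.
\end{definition}

\begin{definition}\label{complexes}(See \cite[Definition 2]{BM} and \cite[\S3]{Ben19}.) Let $C$ be a word with $\sigma_i=(s_i,n_i)$. Put $P(C)=\bigoplus_{i\in I}\Lambda b_i$, where $\Lambda b_i$ is a copy of $\Lambda e_{v(s_i)}$ in degree $n_i$. The differential has one component for each pair $i-1,i\in I$. Writing $s=s_{i-1}$ and $t=s_i^*$, this component is
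\[
b_{i-1}\mapsto\gamma_{st}b_i\quad\text{if $a_i$ is rising},\qquad b_i\mapsto\gamma_{ts}b_{i-1}\quad\text{if $a_i$ is falling}.
\]
If $C$ is not periodic, let $A_C=k$ and $D_C=I$. If $C$ has period $p$, let $A_C=k[T,T^{-1}]$ act on $P(C)$ by $b_iT=b_{i-p}$, and let $D_C=\{0,\dots,p-1\}$. In both cases an $A_C$-module $W$ gives a complex $P(C,W)=P(C)\otimes_{A_C}W$, and as a graded module
\begin{equation}\label{free}
P(C,W)=\bigoplus_{i\in D_C}\Lambda b_i\otimes_k W.
\end{equation}
A \emph{string complex} is $P(C)$ with $C$ not periodic. A \emph{band complex} is $P(C,W)$ with $C$ periodic and $W$ indecomposable.
\end{definition}

\begin{remark}\label{dictionary} In the notation of \cite[\S3]{Ben19}, a rising letter is $[\gamma_{st}^{-1}]$ and a falling letter is $[\gamma_{ts}]$. The four rules given there for consecutive letters all say that one letter ends, and the next starts, at opposite sides of a vertex. So a word is a generalised word together with a shift of degree, up to translating $I$. The notions of periodicity agree, since both require the degrees to repeat. Up to isomorphism, our string and band complexes are therefore exactly the shifts of those in \cite{Ben19}.
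\end{remark}

\section{Linear relations given by letters.}\label{relations}

\begin{assumption} From now on $(M,d)$ is a minimal complex. We write $M=\bigoplus_v\Lambda e_v\otimes_kV_v$ with each $V_v$ a graded vector space.
\end{assumption}

\begin{notation}\label{matrices} For a side $s$ and a node $\sigma=(s,n)$ let $V_s=V_{v(s)}$ and $V_\sigma=V_s^n$, so that $V_\sigma=V_{\sigma^*}$. Form the external direct sum $\hat V=\bigoplus_sV_s$, which contains two copies of each $V_v$. Let $\pi_s\colon\hat V\to V_s$ be the projection and let $F_s=\bigoplus_{t\geq s}V_t$.

A homogeneous $\Lambda$-module endomorphism $f$ of $M$ amounts to a collection of linear maps $f_v\colon V_v\to V_v$ and $f_{ts}\colon V_s\to V_t$ ($s<t$) of the same degree, by the formula
\[
f(e_v\otimes x)=e_v\otimes f_v(x)+\sum_{v(s)=v}\ \sum_{t>s}\gamma_{st}\otimes f_{ts}(x).
\]
Let $\hat f$ be the triangular endomorphism of $\hat V$ with diagonal entries $f_{v(s)}$ and further entries $f_{ts}$. It determines $f$, and $\widehat{gf}=\hat g\hat f$ by \eqref{mult}. In particular $\partial=\hat d$ is strictly triangular and $\partial^2=0$.
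\end{notation}

The next definition records the spectral sequence of the filtered complex $(\hat V,\partial)$, but no knowledge of spectral sequences is needed.

\begin{definition}\label{defrel} Let $\sigma=(s,n)$. For a graded subspace $X\subseteq\hat V$ put $[X]_\sigma=\pi_s(F_s^n\cap X)$. For a letter $a=(\sigma,\tau)$, where $\tau$ has side $t$, define a subspace $R_a\subseteq V_\sigma\oplus V_\tau$ by
\[
R_a=\begin{cases}
\{(\pi_sz,\pi_t\partial z)\mid z\in F_s^n\cap\partial^{-1}F_t\}&\text{if $a$ is rising},\\
\{(x,y)\mid (y,x)\in R_{a^{-1}}\}&\text{if $a$ is falling},\\
\{(x,y)\mid x,y\in[\ker\partial]_\sigma,\ x-y\in[\im\partial]_\sigma\}&\text{if $a$ is a stop}.
\end{cases}
\]
In every case $R_{a^{-1}}$ is the transpose of $R_a$. For a subspace $Y\subseteq V_\tau$ let
\[
aY=\{x\in V_\sigma\mid (x,y)\in R_a\text{ for some }y\in Y\},
\]
and abbreviate $aV_\tau$ to $aV$. If $a$ is a stop then $aaV=aV$ and $aa0=a0$.
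\end{definition}

\begin{lemma}\label{chain} The letters starting at a node $\sigma$ can be ordered $c_1<\dots<c_m$ so that
\[
0=c_10\subseteq c_1V=c_20\subseteq c_2V=\dots=c_m0\subseteq c_mV=V_\sigma.
\]
\end{lemma}

\begin{proof} Let $\sigma=(s,n)$, number the thread of $s$ as $1<\dots<m$, and put $F_{m+1}=0$. Let $a$ be the letter starting at $\sigma$ given by the side $t$. Since $\partial$ has no entries between different threads, Definition \ref{defrel} gives
\[
(a0,\,aV)=\begin{cases}
([\partial F_{t+1}]_\sigma,\ [\partial F_t]_\sigma)&\text{if }t<s,\\
([\partial F_1]_\sigma,\ [\partial^{-1}F_{m+1}]_\sigma)&\text{if }t=s,\\
([\partial^{-1}F_{t+1}]_\sigma,\ [\partial^{-1}F_t]_\sigma)&\text{if }t>s.
\end{cases}
\]
Take the sides $t$ in the order $s-1,\dots,1,\ s,\ m,\dots,s+1$. The resulting chain runs from $[\partial F_s]_\sigma$ to $[\partial^{-1}F_{s+1}]_\sigma$. These are $0$ and $V_\sigma$, because $\partial F_s\subseteq F_{s+1}$.
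\end{proof}

\begin{example} For $\Lambda=k[x]/(x^2)$ there is one thread $s<s^*$, and $d=x\otimes\delta$ for linear maps $\delta^n\colon V^n\to V^{n+1}$. The relations of the rising letters are the graphs of the $\delta^n$. The chains at $(s,n)$ and $(s^*,n)$ are $0\subseteq\ker\delta^n\subseteq V^n$ and $0\subseteq\im\delta^{n-1}\subseteq V^n$.
\end{example}

We now show how to recognise the complex from its relations. The change of basis is the one familiar from the normal form of a filtered complex \cite{Bar}.

\begin{lemma}\label{recognise} Let $d'$ be another differential on the graded $\Lambda$-module $M$, and let $\partial'=\widehat{d'}$. Suppose that each $V_\sigma\subseteq\hat V$ is a direct sum of subspaces $U_a\subseteq aV$, indexed by the letters $a$ starting at $\sigma$, such that:
\begin{enumerate}
\item if $a$ is rising, then $\partial'$ restricts to an isomorphism $U_a\to U_{a^{-1}}$ whose graph lies in $R_a$;
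\item if $a$ is not rising, then $\partial'U_a=0$.
\end{enumerate}
Then the complexes $(M,d')$ and $(M,d)$ are isomorphic.
\end{lemma}

\begin{proof} We define an endomorphism $\Phi$ of $\hat V=\bigoplus_aU_a$, using the notation of Definition \ref{defrel}. If $a$ is a stop, then $U_a\subseteq[\ker\partial]_\sigma$, so there is a linear map $\Phi\colon U_a\to F_s^n\cap\ker\partial$ with $\pi_s\Phi x=x$. If $a$ is rising, then by (1) there is a linear map $\Phi\colon U_a\to F_s^n\cap\partial^{-1}F_t$ with $\pi_s\Phi x=x$ and $\pi_t\partial\Phi x=\partial'x$. In this case define $\Phi$ on $U_{a^{-1}}$ by $\Phi\partial'x=\partial\Phi x$.

Then $\partial\Phi=\Phi\partial'$: this holds by definition on $U_a$ for rising $a$, and both sides vanish on the other summands. Also $\Phi$ has degree $0$ and is triangular with identity diagonal entries, and hence so is its inverse. By Notation \ref{matrices} we have $\Phi=\hat g$ for an automorphism $g$ of the graded module $M$, and $dg=gd'$.
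\end{proof}

\section{Rays and the chain condition.}\label{rays}

\begin{definition}(Compare \cite[\S6]{CB}.) A \emph{ray from} $\sigma$ is an infinite sequence of letters $w=a_1a_2\cdots$ such that $a_1$ starts at $\sigma$, each stop is followed by itself, and each other letter $(\rho,\tau)$ is followed by a letter starting at $\tau^*$. Where two rays from $\sigma$ first differ, their letters start at the same node. So Lemma \ref{chain} gives a lexicographic total order on the rays from $\sigma$.

Let $w^+\subseteq V_\sigma$ be the space of initial terms $x_0$ of sequences $(x_i)_{i\geq0}$ with $(x_{i-1},x_i)\in R_{a_i}$ for all $i\geq1$. Let $w^-$ be the subspace given by the sequences which are eventually zero. Thus
\[
\bigcup_n a_1\cdots a_n0=w^-\subseteq w^+\subseteq\bigcap_n a_1\cdots a_nV.
\]
We say that $M$ has the \emph{chain condition} if, for each $\sigma$, the set of subspaces $a_1\cdots a_nV$ given by initial segments of rays from $\sigma$ contains no infinite strictly descending chain.
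\end{definition}

\begin{lemma}\label{retraction} Suppose $M$ is $\Sigma$-pure-injective. Then there are $k$-linear retractions $r_\sigma=r_{\sigma^*}\colon V_\sigma^{\N}\to V_\sigma^{(\N)}$ such that $r_\sigma\oplus r_\tau$ preserves $R_a^{\N}$ for every letter $a=(\sigma,\tau)$. Moreover $M$ has the chain condition.
\end{lemma}

\begin{proof} As $\Lambda$ is finite-dimensional, the degreewise product $M^{\N}$ is a minimal complex of projectives, with spaces $V_\sigma^{\N}$ and relations $R_a^{\N}$. It is the product in $\K$. For compact $X$, the inclusion $M^{(\N)}\to M^{\N}$ induces the inclusion $\K(X,M)^{(\N)}\to\K(X,M)^{\N}$, so it is a pure monomorphism. Hence there is a chain map $r\colon M^{\N}\to M^{(\N)}$ whose restriction to $M^{(\N)}$ is homotopic to the identity. By minimality this restriction is the identity modulo the radical.

Regard $r$ as an endomorphism of $M^{\N}$, and apply Notation \ref{matrices} to this complex. By the above, the diagonal entries $r_\sigma$ of $\hat r$ are retractions. The map $\hat r$ commutes with $\partial$, preserves each $F_s$, and satisfies $\pi_s\hat r=r_{(s,n)}\pi_s$ on $F_s^n$. So the $r_\sigma$ preserve the relations of Definition \ref{defrel}. By induction on $n$ they preserve the spaces $(a_1\cdots a_nV)^{\N}$, and Lemma \ref{diagonal} gives the chain condition.
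\end{proof}

\begin{lemma}\label{cover}\emph{(Compare \cite[Lemmas 4.2, 6.2 and 10.3]{CB}.)} Suppose $M$ has the chain condition. The following hold for the rays from a node $\sigma$.
\begin{enumerate}
\item If $w<\tilde w$ then $w^+\subseteq\tilde w^-$.
\item The rays $w$ with $w^+\neq w^-$ form a well-ordered set.
\item Each non-zero $x\in V_\sigma$ lies in $w^+\setminus w^-$ for a unique ray $w$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If the rays first differ in letters $a_n<\tilde a_n$, then by Lemma \ref{chain}
\[
w^+\subseteq a_1\cdots a_{n-1}a_nV\subseteq a_1\cdots a_{n-1}\tilde a_n0\subseteq\tilde w^-.
\]

(2) Let $w=a_1a_2\cdots$. For each $i\geq0$ the spaces $a_{i+1}\cdots a_nV$ descend with $n$, and so have an eventual value $G_i$. Taking $n$ large gives $G_{i-1}=a_iG_i$. Hence any $x_0\in G_0$ extends to a sequence with $x_i\in G_i$ and $(x_{i-1},x_i)\in R_{a_i}$. This shows that
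\begin{equation}\label{stable}
w^+=a_1\cdots a_nV\quad\text{for all large }n.
\end{equation}
By (1), the map $w\mapsto w^+$ is strictly increasing on the rays with $w^+\neq w^-$. So (2) follows from \eqref{stable} and the chain condition.

(3) We choose letters recursively so that $x\in a_1\cdots a_nV\setminus a_1\cdots a_n0$. For $n=0$ this says $x\neq0$. If $a_n$ is a stop, let $a_{n+1}=a_n$. Otherwise take the chain of Lemma \ref{chain} at the node where $a_{n+1}$ must start, apply $a_1\cdots a_n$ to it, and let $a_{n+1}$ be the letter at whose step $x$ enters. The resulting ray has $x\notin w^-$, and $x\in w^+$ by \eqref{stable}. Uniqueness follows from (1).
\end{proof}

\begin{proposition}\label{sum} Suppose $M$ has the chain condition, and fix a node $\sigma$. For each ray $w$ from $\sigma$ and each ray $u$ from $\sigma^*$, let $U(w,u)$ be any subspace such that
\begin{equation}\label{complement}
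w^+\cap u^+=U(w,u)\oplus\bigl((w^-\cap u^+)+(w^+\cap u^-)\bigr).
\end{equation}
Then $V_\sigma=\bigoplus_{w,u}U(w,u)$.
\end{proposition}

\begin{proof} Order the pairs $(w,u)$ lexicographically. Suppose that finitely many non-zero vectors, taken from spaces with distinct indices, have sum zero. Let $x\in U(w,u)$ be the one with the largest index, and let $y$ be the sum of the others with first index $w$. By Lemma \ref{cover}(1) we have $y\in w^+\cap u^-$, and the remaining vectors lie in $w^-$. So $x+y\in w^-\cap u^+$, and \eqref{complement} forces $x=0$, a contradiction. Thus the sum is direct.

By Lemma \ref{cover}(3), each non-zero $x\in V_\sigma$ determines a pair $(w,u)$ with $x\in w^+\setminus w^-$ and $x\in u^+\setminus u^-$. These pairs are well-ordered by Lemma \ref{cover}(2), and we show that $x$ lies in the sum by induction on its pair. Write $x=x'+y+z$ with $x'\in U(w,u)$, $y\in w^-\cap u^+$ and $z\in w^+\cap u^-$. By Lemma \ref{cover}(1), each of $y$ and $z$ is zero or determines a smaller pair. So they lie in the sum, and so does $x$.
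\end{proof}

\section{Trajectories and splitting.}\label{trajectories}

It remains to choose the complements \eqref{complement} compatibly along each word.

\begin{notation} Let $C=(\sigma_i)_{i\in I}$ be a word. We extend its letters $a_i$ to all $i\in\Z$ using stops. If $I$ has a largest element $j$, put $a_i=(\sigma_j,\sigma_j)$ for $i>j$. If $I$ has a least element $j$, put $a_i=(\sigma_j^*,\sigma_j^*)$ for $i\leq j$. For $i\in I$, the \emph{rays of $C$ at $i$} are
\[
a_{i+1}a_{i+2}\cdots\quad\text{from }\sigma_i,\qquad\text{and}\qquad a_i^{-1}a_{i-1}^{-1}\cdots\quad\text{from }\sigma_i^*.
\]
For $c\in\Z$, the word $C$ is declared \emph{equivalent} to its \emph{translate} $(\sigma_{c+i})_i$ and to its \emph{reflection} $(\sigma_{c-i}^*)_i$. Fix a set $\mathcal C$ of representatives of the equivalence classes.
\end{notation}

\begin{lemma}\label{count}\emph{(Compare \cite[Lemma 2.1]{CB}.)} Let $w$ and $u$ be rays from $\sigma$ and $\sigma^*$. There is a unique pair $(C,i)$, with $C\in\mathcal C$ and $i\in D_C$, such that the rays of $C$ at $i$ are $w$ and $u$ in some order.
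\end{lemma}

\begin{proof} Write $w=a_1a_2\cdots$ and $u=a_0^{-1}a_{-1}^{-1}\cdots$, put $\sigma_0=\sigma$, and discard the stops. This gives the unique word whose rays at $0$ are $w$ and $u$, in that order. Translation moves the position and reflection interchanges the two rays. So $(C,i)$ exists, and is unique up to a translation or reflection which fixes $C$. The set $D_C$ meets each orbit of the translations fixing $C$ exactly once. Finally, no reflection fixes $C$. If $c=2j$ it would give $\sigma_j=\sigma_j^*$. If $c=2j-1$ it would give $j-1,j\in I$ and $\sigma_{j-1}=\sigma_j^*$, making $a_j$ a stop.
\end{proof}

\begin{definition} A \emph{trajectory} of $C$ is a sequence $\omega=(\omega_i)_{i\in\Z}$ with $(\omega_{i-1},\omega_i)\in R_{a_i}$ for all $i$. The trajectories form an $A_C$-module $\Omega_C$, where $(T\omega)_i=\omega_{i-p}$ if $C$ has period $p$. Define submodules
\[
\Omega_C'=\{\omega\mid\omega_i=0\text{ for }i\ll0\},\qquad\Omega_C''=\{\omega\mid\omega_i=0\text{ for }i\gg0\},\qquad\Omega_C^\flat=\Omega_C'+\Omega_C''.
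\]
A trajectory with a zero term is the sum of its truncations to the left and to the right of that term, and both are trajectories. Hence
\begin{equation}\label{zero}
\omega_i=0\text{ for some }i\quad\Longrightarrow\quad\omega\in\Omega_C^\flat.
\end{equation}
\end{definition}

The next lemma is the key step. It holds for every minimal complex.

\begin{lemma}\label{split} For each word $C$ there is an $A_C$-submodule $W_C$ with $\Omega_C=\Omega_C^\flat\oplus W_C$. For each $i\in I$ the map $\omega\mapsto\omega_i$ is injective on $W_C$, and its image $W_{C,i}$ is a complement as in \eqref{complement} for the rays of $C$ at $i$.
\end{lemma}

\begin{proof} If $A_C=k$ then $W_C$ exists by linear algebra. Suppose $C$ has period $p$. A formal Laurent series $f=\sum_{j\geq j_0}c_jT^j$ acts on $\omega\in\Omega_C'$ by
\[
(f\omega)_i=\sum_{j\geq j_0}c_j\,\omega_{i-jp}.
\]
Only finitely many $j$ contribute to any two consecutive terms, so $f\omega$ is a trajectory, and it lies in $\Omega_C'$. Thus $\Omega_C'$ is a vector space over the field $k((T))$. Symmetrically, $\Omega_C''$ is a vector space over $k((T^{-1}))$. So both are divisible $k[T,T^{-1}]$-modules, and so is their sum $\Omega_C^\flat$. A divisible module over a principal ideal domain is injective, and therefore $W_C$ exists.

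Let $w$ and $u$ be the rays of $C$ at $i$. Joining two one-sided sequences with the same initial term shows that $\omega\mapsto\omega_i$ maps $\Omega_C$ onto $w^+\cap u^+$, maps $\Omega_C'$ onto $w^+\cap u^-$, and maps $\Omega_C''$ onto $w^-\cap u^+$. Its kernel lies in $\Omega_C^\flat$ by \eqref{zero}. The second claim follows.
\end{proof}

\begin{lemma}\label{parameter} If $M$ is $\Sigma$-pure-injective and $C$ is periodic, then $W_C$ is a $\Sigma$-pure-injective $k[T,T^{-1}]$-module.
\end{lemma}

\begin{proof} Applying the map $r_{\sigma_i}$ of Lemma \ref{retraction} in each position $i$ defines an endomorphism of $\Omega_C^{\N}$. It commutes with $T$ and fixes $\Omega_C^{(\N)}$ pointwise. In any family of trajectories in its image, all but finitely many vanish in position $0$, and so lie in $\Omega_C^\flat$ by \eqref{zero}. Restricting to $W_C^{\N}$ and projecting along $(\Omega_C^\flat)^{\N}$ therefore gives a $k[T,T^{-1}]$-linear retraction $W_C^{\N}\to W_C^{(\N)}$. Now apply Lemma \ref{diagonal}.
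\end{proof}

\section{Proof of the main theorem.}\label{end}

\begin{proof}[Proof of Theorem \ref{main}] By Lemma \ref{minimal} we may assume that $M$ is minimal, and by Lemma \ref{retraction} it has the chain condition. Choose $W_C$ as in Lemma \ref{split} for each $C\in\mathcal C$. By Proposition \ref{sum} and Lemmas \ref{count} and \ref{split}, for each node $\sigma$ we have
\begin{equation}\label{top}
V_\sigma=\bigoplus W_{C,i},\quad\text{summed over $C\in\mathcal C$ and $i\in D_C$ with $\sigma_i\in\{\sigma,\sigma^*\}$}.
\end{equation}
Define a homomorphism of graded $\Lambda$-modules
\[
\theta\colon N=\bigoplus_{C\in\mathcal C}P(C,W_C)\longrightarrow M,\qquad b_i\otimes\omega\longmapsto e_{v(s_i)}\otimes\omega_i.
\]
For periodic $C$ this is well defined because $(T\omega)_i=\omega_{i-p}$. By \eqref{free} and \eqref{top}, $\theta$ is bijective. Let $d'=\theta d_N\theta^{-1}$ and $\partial'=\widehat{d'}$. We check the hypotheses of Lemma \ref{recognise}, reading the index of $W_{C,i}$ modulo $p$ when $C$ has period $p$.

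Each $W_{C,i}$ occurs twice in $\hat V$. Label its copy in $V_{\sigma_i}$ by $a_{i+1}$, and its copy in $V_{\sigma_i^*}$ by $a_i^{-1}$. Let $U_a$ be the sum of all copies labelled $a$. By \eqref{top}, $V_\sigma$ is the direct sum of the $U_a$ with $a$ starting at $\sigma$. By the definition of a trajectory, $U_a\subseteq aV$.

Whenever $i-1,i\in I$, pair the copy of $W_{C,i-1}$ in $V_{\sigma_{i-1}}$ with the copy of $W_{C,i}$ in $V_{\sigma_i^*}$. Their labels are $a_i$ and $a_i^{-1}$, and every copy not labelled by a stop belongs to exactly one such pair. By Definition \ref{complexes}, $\partial'$ maps the member of the pair with rising label isomorphically onto the other member, by
\[
\omega_{i-1}\mapsto\omega_i\quad\text{if $a_i$ is rising},\qquad\omega_i\mapsto\omega_{i-1}\quad\text{if $a_i^{-1}$ is rising}\qquad(\omega\in W_C),
\]
and $\partial'$ vanishes on all copies whose label is not rising. Since $(\omega_{i-1},\omega_i)\in R_{a_i}$, Lemma \ref{recognise} applies. Hence $N\simeq(M,d')\simeq(M,d)$.

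If $C$ is not periodic, then $P(C,W_C)$ is a coproduct of copies of the string complex $P(C)$. If $C$ is periodic, then by Lemma \ref{parameter} and Theorem \ref{classical} the module $W_C$ is a direct sum of indecomposable $\Sigma$-pure-injective modules $W$, and $P(C,W_C)$ is the coproduct of the band complexes $P(C,W)$. By Remark \ref{dictionary} this is the required decomposition.
\end{proof}

\begin{remark} The isomorphism $M\simeq\bigoplus_CP(C,W_C)$ used only the chain condition. That condition is automatic when each $M^n$ is finitely generated, and then each $W_C$ is finite-dimensional. So the same proof recovers the decomposition of complexes of finitely generated projectives into strings and bands \cite{BM,Ben16,BD}.
\end{remark}

\begin{remark} Let $R\subseteq V\oplus V$ be any linear relation, and take trajectories with $(\omega_{i-1},\omega_i)\in R$ for all $i$. The spaces $R^\sharp$ and $R^\flat$ of \cite{CB,BC} are the images of $\Omega$ and $\Omega^\flat$ under $\omega\mapsto\omega_0$. The proof of Lemma \ref{split}, with $p=1$, gives $R^\sharp=R^\flat\oplus U$, where $R\cap(U\oplus U)$ contains the graph of an automorphism of $U$. It equals this graph, since $(0,y)\in R$ and $y\in R^\sharp$ imply $y\in R^\flat$. So every linear relation is split in the sense of \cite[\S4]{CB}.
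\end{remark}

\end{document}
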